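\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption A}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
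\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\upsilon}

\title{Weyl's law with universal remainder for singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Weyl's law, with a remainder estimate, on singular spaces for which no curvature bound, regularity or manifold structure is assumed. We need only a Sobolev inequality of dimension $n$, and a Lipschitz map to a Euclidean space under which the preimage of a ball of radius $r$ has measure $O(r^n)$. We show that $n$ is then an integer, that $N(\lambda)/\lambda^{n/2}$ converges, and that
\[
\int_0^1\Big|\frac{d}{dt}\big(t^{n/2}\Tr e^{t\Delta}\big)\Big|\,dt\le C\,m(X),
\]
where $m(X)$ is the total mass and $C$ depends only on the constants in the hypotheses. We also bound the remainder of the counting function. These estimates are new even for bounded measurable metrics on a torus, where they constrain the spectrum beyond Weyl's law. They cannot be replaced by a rate of convergence: every decreasing slowly varying function that tends to zero is, asymptotically, the remainder of such a metric. The proof combines the entropy of the heat kernel with a commutator calculus in which all first order errors cancel.
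\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $N(\lambda)$ count the eigenvalues not exceeding $\lambda$ of the Laplace--Beltrami operator $-\Delta$ on a closed $n$-dimensional Riemannian manifold $M$. Weyl's law says that the two quantities
\begin{equation}\label{eq:def}
\V(\lambda)=\frac{(2\pi)^n}{\omega_n}\frac{N(\lambda)}{\lambda^{n/2}},\qquad
\Theta(t)=(4\pi t)^{n/2}\Tr e^{t\Delta}
\end{equation}
tend to $\vol(M)$ as $\lambda\to\infty$ and $t\to0$. Here $\omega_n$ is the volume of the unit ball of $\R^n$. We think of \eqref{eq:def} as the volume that is heard at a given scale.

To extend this law to singular spaces one needs remainder estimates that survive the degeneration of the geometry. Chitour, Prandi and Rizzi \cite{CPR} proved one that depends only on curvature and injectivity radii. They used it to find, and to prescribe, the Weyl asymptotics of metrics whose curvature blows up at a controlled rate. We ask what remains when there is no control on the curvature at all, and the singular set may be the whole space.

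\subsection{The laminated torus model}\label{s:model}

Let $\alpha$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $2$ on $[\frac12,1)$. For a large integer $k$, consider on $\R^3/\mathbb Z^3$ the metric
\[
g_k=dx^2+\alpha(kx)^2dz_1^2+\alpha(kx)^{-2}dz_2^2 .
\]
It has volume $1$, and it is $2$-bi-Lipschitz to the flat metric. Waves much longer than $1/k$ see only a homogenized flat metric, whose volume is $4/5$ (see Section~\ref{s:prescribed}). Thus $\V(\lambda)$ is close to $4/5$ for $1\ll\sqrt\lambda\ll k$, and close to $1$ for $\sqrt\lambda\gg k$.

Since $k$ is arbitrary, there is no uniform rate of convergence in a bi-Lipschitz class. Other laminates increase the apparent volume instead of decreasing it. One might therefore expect that, by superposing microstructures at many scales, $\V$ can be made to go up and down any number of times. We show that this is impossible. The scales at which the apparent volume changes are arbitrary, but the total change is bounded.

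\subsection{Setting and main results}

Let $X$ be a compact metric space with a finite measure $m$ of full support, and let
\[
\E(u,v)=\int_X\nabla u\cdot\nabla v\,dm,\qquad u,v\in\Dom,
\]
be a regular, strongly local Dirichlet form with carr\'e du champ $\nabla u\cdot\nabla v$, see \cite{BH}. We denote its generator by $\Delta=-H$, and we write $\E(u)=\E(u,u)$ and $|X|=m(X)$.

\begin{assA}
There are real numbers $n>0$ and $A\ge1$, and a continuous map $F:X\to\R^d$ with components in $\Dom$, with the following properties:
\begin{itemize}
\item[(a)] Lipschitz bound: $\sum_a|\nabla F_a|^2\le1$;
\item[(b)] volume growth: $m\{|F-z|\le r\}\le Ar^n$ for all $z\in\R^d$ and $0<r\le1$;
\item[(c)] Nash inequality: $\|u\|_2^{2+4/n}\le A\big(\E(u)+\|u\|_2^2\big)\|u\|_1^{4/n}$ for all $u\in\Dom$.
\end{itemize}
\end{assA}

\begin{rmk}\label{r:stable}
For $n>2$, item (c) is equivalent to the Sobolev embedding $\Dom\subset L^{2n/(n-2)}$. We do not assume a Poincar\'e inequality, and $F$ need not be injective. Up to rescaling $F$, the assumption is preserved when $m$ and $|\nabla u|^2$ are replaced by comparable quantities. It holds for bounded measurable metrics, for projective varieties with arbitrary singularities, and for some spaces with no manifold point. See Section~\ref{s:examples}.
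\end{rmk}

By (c) the spectrum is discrete and there is a bounded heat kernel $p_t$. Our first result is the Weyl law, in its local and global forms. Throughout, $C$ depends only on $n$, $d$ and $A$.

\begin{theorem}\label{t:weyl}
Under Assumption A, the number $n$ is an integer. As $t\to0$, the functions $y\mapsto(4\pi t)^{n/2}p_t(y,y)$ converge in $L^2(X)$ to a function $\theta$ with $C^{-1}\le\theta\le C$, and
\[
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n/2}}=\frac{\omega_n}{(2\pi)^n}\int_X\theta\,dm.
\]
\end{theorem}

Our main result controls the remainder.

\begin{theorem}\label{t:remainder}
Under Assumption A, the normalized heat trace has bounded variation:
\begin{equation}\label{eq:BV}
\int_0^1|\Theta'(t)|\,dt\le C|X|.
\end{equation}
Moreover, the counting function satisfies
\begin{equation}\label{eq:cubes}
\sum_{j\ge1}\ \sup_{2^j\le\lambda\le2^{j+1}}\big|\V(\lambda)-\Theta(1/\lambda)\big|^3\le C|X|^3 .
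\end{equation}
\end{theorem}

A \emph{rough metric} on a closed manifold $M$ is a measurable metric $g$ such that $\Lambda^{-1}g_0\le g\le\Lambda g_0$ for a smooth metric $g_0$ and some $\Lambda\ge1$. For such metrics $\V(\lambda)\to\vol(M,g)$, by \cite{BS,BNR}. To our knowledge, no remainder estimate was known for this class.

\begin{cor}\label{c:rough}
For a rough metric, the total variation of $\Theta$ on $(0,1]$ and the sum
\[
\sum_{j\ge1}\Big(\osc_{[2^j,2^{j+1}]}\V\Big)^3
\]
are bounded in terms of $(M,g_0)$ and $\Lambda$ only.
\end{cor}

In particular, Weyl's law has no converse, even for measurable metrics. A sequence with $\V(\lambda)=1+\sin(\log\lambda)/\log\log\lambda+O(\lambda^{-n/2})$ satisfies Weyl's law, but it is not the spectrum of any space as in Assumption A.

On the other hand, a monotone remainder can be prescribed, however slowly it decays. This is a finite volume analogue of the prescribed Weyl laws of \cite{CPR}. Recall that $\vv$ is slowly varying if $\vv(a\lambda)/\vv(\lambda)\to1$ as $\lambda\to\infty$, for every $a>0$.

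\begin{theorem}\label{t:prescribed}
Let $M$ be a closed manifold of dimension $n\ge3$. Let $\vv>0$ be non-increasing and slowly varying, with limit $0$. For either choice of sign, there is a rough metric $g$ on $M$ such that
\[
\V(\lambda)-\vol(M,g)\sim\pm\vv(\lambda),\qquad\lambda\to\infty .
\]
\end{theorem}

\begin{rmk}
By locality of the heat kernel, $\theta=1$ on any open set where the structure is that of a smooth Riemannian manifold. We do not give a formula for $\theta$ in general. We also do not know whether the exponent $3$ in \eqref{eq:cubes} is optimal.
\end{rmk}

\subsection{Approximate scale invariance of traces}

In Euclidean space the density of $t^{n/2}\Tr\varphi(e^{-tH})$ does not depend on $t$. Theorems~\ref{t:weyl} and~\ref{t:remainder} follow from the fact that, under Assumption A, the failure of this invariance is integrable over the scales.

\begin{theorem}\label{t:key}
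Under Assumption A there is a function $D:(0,1]\to[0,\infty]$, with $\int_0^1D(t)\,dt/t\le C$, having the following property. If $\varphi(q)=q^8\psi(q)$ with $\psi\in C^3[0,1]$, and $w\in\Dom$ satisfies $|w|\le1$, then
\[
\Big|\,t\frac{d}{dt}\Big(t^{n/2}\Tr\big(w\,\varphi(e^{-tH})\big)\Big)\Big|\le C\|\psi\|_{C^3}\big(|X|D(t)+t\,\E(w)\big),\qquad 0<t\le1 .
\]
\end{theorem}

The proof has three steps. First, we regularize $F$ by the resolvent at scale $t$. This gives almost harmonic coordinates $f$ and an effective cometric $G$, as in homogenization. Both vary slowly at most scales.

Second, we measure by a sum of squares $\eps^2$ how far the heat kernel is from solving the first order equation of the Gaussian determined by $f$ and $G$. The function $D$ is the normalized value of $\eps^2$. It is controlled by the excess of the entropy production over its Euclidean value, and this excess is integrable by (c).

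Third, we run the commutator argument that proves scale invariance in Euclidean space. Here the commutation relations hold only up to errors of size $\eps$, and $\eps$ need not be integrable over the scales. However, inside a trace each error is paired with an operator of almost opposite parity under transposition. Its contribution is therefore $O(\eps^2)$.

Several ingredients have antecedents. Resolvent correctors are standard in homogenization \cite{KV}, as is the monotonicity in the scale of coarse-grained coefficients \cite{AKM}. The entropy of the heat kernel goes back to Nash \cite{Nash}; see also \cite{Ni,BDKY}. Our lower bound on its production is a form of the Cram\'er--Rao inequality. The commutator argument is that of Harrell and Stubbe \cite{HS1,HS2}, who proved monotonicity of normalized traces for Euclidean domains and, with a shift of the spectrum, for immersions of bounded mean curvature. Summing squared errors over scales is the point of view of quantitative rectifiability, where maps satisfying (a) and (b) also appear \cite{DS}.

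\subsection{Structure of the paper}

The three steps occupy Sections~\ref{s:effective}, \ref{s:heat} and~\ref{s:trace}. In Section~\ref{s:weyl} we deduce Theorems~\ref{t:weyl} and~\ref{t:remainder}. Theorem~\ref{t:prescribed} is proved in Section~\ref{s:prescribed}, and Section~\ref{s:examples} contains examples.

\subsection{Notation}

Functions are real, $\|\cdot\|$ is the $L^2$ norm, and $\Alg=\Dom\cap L^\infty$. The Leibniz and chain rules hold in the algebra $\Alg$. Expressions such as $\sum u_i\nabla v_i$ are treated as vector fields, with the pointwise inner product given by the carr\'e du champ. Pointwise statements hold almost everywhere. Repeated indices $a,b,k,l$ are summed from $1$ to $d$.

An operator $S$ is identified with its kernel, $(Su)(y)=\int S(y,x)u(x)\,dm(x)$, and $\nabla$ always acts on $y$. We call $S(y,\cdot)$ and $S(\cdot,y)$ its rows and columns. A function also denotes the corresponding multiplication operator. If $S$ is of trace class, $\diag S\in L^1$ is defined by $\Tr(uS)=\int u\diag S\,dm$ for $u\in L^\infty$. The trace of a $d\times d$ matrix is denoted by $\tr$. In Sections~\ref{s:effective}--\ref{s:weyl}, the constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $n$, $d$ and $A$.

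\subsection{Other classes of singular structures}

\paragraph{Metrics degenerating along a hypersurface.} The structures of \cite{CPR,CDT} are regular away from their singular set, and may have infinite volume and non-classical asymptotics. Our setting is complementary: the mass is finite, but the singularities may be everywhere.

\paragraph{Non-smooth coefficients.} The leading term for measurable coefficients is due to Birman and Solomyak \cite{BS}. The classical remainder estimates, surveyed in \cite{Ivrii}, require some modulus of continuity of the coefficients.

\paragraph{Lower Ricci bounds.} Weyl's law on $\mathrm{RCD}$ spaces is proved in \cite{AHT,ZZ}, under conditions on the measure, by blowing up at regular points. It can fail without such conditions \cite{DHPW}. Our argument uses no tangent spaces.

\paragraph{Functional inequalities.} Sobolev and Poincar\'e inequalities are known to give bounds of the correct order for $N(\lambda)$, see \cite{LS,Pes}. They do not give asymptotics. Laakso spaces are Ahlfors regular and satisfy both inequalities, yet their normalized heat traces can oscillate \cite{BDMS}. Hence the map $F$ cannot be dispensed with. For Ahlfors regular subsets of $\R^d$ with a Poincar\'e inequality, the integrality of the dimension follows from work of Cheeger \cite{Cheeger}; see \cite{Azzam} for their uniform rectifiability.

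\section{The effective metric at a given scale}\label{s:effective}

\subsection{Rescaling}

By \cite[Thm.~3.25]{CKS}, applied to the functions $v\cdot F$ with $v\in\R^d$, items (a) and (c) imply
\begin{equation}\label{eq:gauss}
p_s(y,x)\le Cs^{-n/2}\exp\big(-c|F(y)-F(x)|^2/s\big),\qquad 0<s\le1 .
\end{equation}
This is our only use of (c). Covering $\R^d$ by balls of radius $\sqrt s$ and using (b), we obtain
\begin{equation}\label{eq:moments}
\int p_s(y,x)|F(y)-F(x)|^2dm(x)\le C(s+s^2),\qquad \int e^{-|F-z|}dm\le C .
\end{equation}
The first bound extends from $s\le1$ to all $s>0$ by the semigroup property.

Fix a scale $t\in(0,1]$, and replace
\[
H\ \text{by}\ tH,\qquad F\ \text{by}\ F/\sqrt t,\qquad m\ \text{by}\ t^{-n/2}m .
\]
This preserves (a), (b), \eqref{eq:gauss} and \eqref{eq:moments}. \emph{In Sections~\ref{s:effective}--\ref{s:trace} we use the rescaled objects, unless we refer to the original units.} We keep the symbol $|X|$ for the original mass. We write $P_s=e^{-sH}$, $P=P_1$ and $p=p_1$.

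\subsection{Almost harmonic coordinates}

Let $R=(1+H)^{-1}=\int_0^\infty e^{-s}P_s\,ds$, and set
\[
f=RF,\quad h=F-f=Hf,\quad \gamma_{ab}=\nabla f_a\cdot\nabla f_b,\quad G_{ab}=\tfrac12\big(R(F_aF_b)-f_af_b\big).
\]
The components of $f$, $h$ and $G$ belong to $\Alg$. The matrix $\gamma$ may be unbounded and rapidly oscillating, and $G$ plays the role of its local average.

\begin{lemma}\label{l:G}
We have $|h|\le C$ and $0\le G\le C$. There is $c_0=c_0(n,d,A)>0$ such that $G$ has at least $\lceil n\rceil$ eigenvalues not smaller than $c_0$. Furthermore,
\begin{equation}\label{eq:G}
\int u\,(\gamma_{ab}-G_{ab})\,dm=\E(u,G_{ab})-\frac12\int u\,h_ah_b\,dm,\qquad u\in\Alg .
\end{equation}
\end{lemma}

\begin{proof}
Under the probability measure $R(y,\cdot)\,m$, the map $F$ has mean $f(y)$ and covariance $2G(y)$. The first assertion thus follows from \eqref{eq:moments}.

Suppose that $G(y)$ has exactly $j<n$ eigenvalues not smaller than $c_0$. Then there is a $j$-dimensional affine subspace $Z$ with $R(\dist(F,Z)^2)(y)\le2dc_0$. The probability measure $\nu=2\int_{1/2}^1p_s(y,\cdot)\,ds\;m$ has density at most $C$, and satisfies
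\[
\int|F-F(y)|^2d\nu\le C,\qquad\int\dist(F,Z)^2d\nu\le Cc_0 .
\]
Put $\sigma=c_0^{1/4}$. For small $c_0$, the set $\{|F-F(y)|\le C,\ \dist(F,Z)\le\sigma\}$ has $\nu$-measure at least $1/2$. Its image under $F$ is covered by $C\sigma^{-j}$ balls of radius $\sigma$. By (b) we get $1/2\le C\sigma^{n-j}$, which is false for small $c_0$.

Finally, \eqref{eq:G} follows from the two identities
\begin{gather*}
\int uR(F_aF_b)+\E\big(u,R(F_aF_b)\big)=\int uF_aF_b,\\
\E(u,f_af_b)=\int u\,(f_ah_b+f_bh_a-2\gamma_{ab}).\qedhere
\end{gather*}
\end{proof}

The next lemma replaces pointwise gradient bounds, which are not available.

\begin{lemma}\label{l:form}
For all $u\in\Alg$ we have $\int u^2(|\nabla f|^2+|\nabla G|^2)\,dm\le C(\|u\|^2+\E(u))$.
\end{lemma}

\begin{proof}
Let $\alpha=\int u^2|\nabla f|^2$, $\beta=\int u^2|\nabla G|^2$ and $\nu=\|u\|^2+\E(u)$. Testing the trace of \eqref{eq:G} with $u^2$ gives $\alpha\le C(\nu+\sqrt{\nu\beta})$. Testing \eqref{eq:G} with $u^2G_{ab}$ gives $\beta\le C(\nu+\alpha+\sqrt{\nu\beta})$. Hence $\alpha+\beta\le C\nu$.
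\end{proof}

\subsection{Summation over the scales}

Define $\tau=\tau(t)=\|h\|^2+\E(G)$, where we sum over the components.

\begin{prop}\label{p:tau}
We have $\int_0^1t^{n/2}\tau(t)\,dt/t\le C|X|$.
\end{prop}

\begin{proof}
In the original units, the term $t^{n/2}\|h\|^2$ equals $t^{-1}\|tH(1+tH)^{-1}F\|^2$. By the spectral theorem, its integral against $dt/t$ is at most $\E(F)\le|X|$.

To treat $\E(G)$ we may assume, by polarization, that $F$ is scalar. For $s\in\{\frac12,1\}$ let
\[
f_s=(1+sH)^{-1}F,\quad G_s=\frac{(1+sH)^{-1}F^2-f_s^2}{2s},\quad\mu_s=|\nabla f_s|^2+\frac{(F-f_s)^2}{2s}.
\]
At scale $st$, identity \eqref{eq:G} reads $\int uG_s+s\E(u,G_s)=\int u\mu_s$. Therefore
\[
\Phi_s:=\int G_s\mu_s=\max_{u\in\Alg}\Big(2\int u\mu_s-\|u\|^2-s\E(u)\Big).
\]
The number $t^{n/2}\Phi_s$ depends only on $st$, and we call it $\Phi(st)$. Since $\int\mu_s=\int G_s$, we have $0\le\Phi\le C|X|$. Taking $u=G=G_1$ in the formula for $\Phi_{1/2}$, we find
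\[
\Phi_{1/2}-\Phi_1\ge\tfrac12\E(G)+2\int G(\mu_{1/2}-\mu_1).
\]
Let $v=f_{1/2}-f=\frac12(1+H/2)^{-1}h$. Then $\|v\|^2+\E(v)\le\|h\|^2$, so that $\|v\nabla f\|\le C\|h\|$ by Lemma~\ref{l:form}. Moreover $\mu_{1/2}-\mu_1\ge2\nabla v\cdot\nabla f-h^2/2$, and
\[
\int G\,\nabla v\cdot\nabla f=\int Gvh-\int v\,\nabla G\cdot\nabla f\ge-C\|h\|^2-C\|h\|\,\E(G)^{1/2}.
\]
As $G\ge0$, it follows that
\[
t^{n/2}\E(G)\le4\big(\Phi(t/2)-\Phi(t)\big)+Ct^{n/2}\|h\|^2 .
\]
The integral of $\Phi(t/2)-\Phi(t)$ against $dt/t$ over $[t_0,1]$ telescopes, and is at most $C|X|$ for every $t_0>0$.
\end{proof}

As a substitute for the inverse of $G$ we use the matrix $B=\max(G,c_0)^{-1}$, defined by functional calculus. It is a Lipschitz function of $G$, so its entries belong to $\Alg$. By Lemma~\ref{l:G},
\begin{equation}\label{eq:B}
C^{-1}\le B\le C,\qquad|\nabla B|\le C|\nabla G|,\qquad0\le BG\le1,\qquad\tr(BG)\ge\lceil n\rceil .
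\end{equation}

\section{Heat kernel estimates}\label{s:heat}

Let $\delta(y,x)=f(y)-f(x)$. Note that $|\delta|\le|F(y)-F(x)|+C$. The vector field
\[
e(y,x)=\nabla p(y,x)+\tfrac12\,p(y,x)\,B_{ab}(y)\,\delta_b(y,x)\,\nabla f_a(y)
\]
vanishes for the Euclidean heat kernel. We measure the deviation from the Euclidean model by
\begin{equation}\label{eq:eps}
\eps^2=\tau+\iint\frac{|e|^2}{p}+\frac14\iint p\,\big\langle\delta,(B-BGB)(y)\,\delta\big\rangle+\frac12\int\big(\tr(BG)-n\big),
\end{equation}
and we set $D(t)=t^{n/2}\eps^2/|X|$. All four terms are non-negative by \eqref{eq:B}. We use the convention $0/0=0$, recalling that $\nabla p=0$ where $p=0$.

\subsection{Second moments}

Let $\Sigma_{ab}(y)=\int p\,\delta_a\delta_b\,dm(x)$. Then $\Sigma_{ab}\in\Alg$ and $|\Sigma|\le C$.

\begin{lemma}\label{l:Sigma}
We have $\E(\Sigma)\le C\tau$. If $u\in\Alg$ satisfies $|u|\le C$ and $\E(u)\le C\tau$, then $\int u\,(\Sigma-2G)\,dm=O(\tau)$.
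\end{lemma}

\begin{proof}
By polarization we may assume that $F$ is scalar. Let $T=\int_0^1P_s\,ds$, so that $HT=1-P$. Put $v=Th=f-Pf$ and $z=fv-T(fh)$. We have $\Sigma=(P-1)f^2+2fv$. Since $f^2=RF^2-2G$ and $HRF^2=2fh+h^2-2G$, this becomes
\[
\Sigma=2G+2(T-P)G-T(h^2)+2z .
\]
By the spectral theorem, $|T-P|\le\min(1,H)$ and $HT^2\le1$. Hence $(T-P)G$ and $T(h^2)$ have energy $O(\tau)$, and their integrals against $u$ are $O(\tau)$. It remains to treat
\[
z(y)=\int T(y,x)\,\delta(y,x)\,h(x)\,dm(x).
\]

By \eqref{eq:moments} and Schur's test, $\|z\|+\|[f,P]h\|\le C\|h\|$. The Leibniz rule and $Hv=(1-P)h$ give
\[
\E(z)=\int z\,\big(vh-[f,P]h-2\nabla f\cdot\nabla v\big)\le C\|h\|^2+C\big(\|z\|^2+\E(z)\big)^{1/2}\|h\|,
\]
where we used Lemma~\ref{l:form} and $\E(v)\le\|h\|^2$. Thus $\E(z)\le C\tau$.

Finally, $\int uz=-\int h\,[f,T]u$, and
\[
([f,T]u)(y)=u(y)(f-Tf)(y)+\int T(y,x)\,\delta(y,x)\big(u(x)-u(y)\big)dm(x).
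\]
We have $\|f-Tf\|\le\|h\|$. By Cauchy--Schwarz and the bound $\iint T\,(u(x)-u(y))^2\le\E(u)$, the last term has norm at most $C\E(u)^{1/2}$. Hence $\int uz=O(\tau)$.
\end{proof}

\subsection{Entropy production}

Let $I=\iint|\nabla p|^2/p$ be the total Fisher information.

\begin{prop}\label{p:fisher}
We have $\eps^2\le I-\frac n2\,m(X)+C\tau$.
\end{prop}

\begin{proof}
We may assume $I<\infty$. Expand $|e|^2$, and use $\int\delta_b\nabla p\,dm(x)=-\nabla Pf_b$. The sum of the two double integrals in \eqref{eq:eps} is then
\[
I-\int B_{ab}\,\nabla f_a\cdot\nabla Pf_b+\frac14\int\tr(B\Sigma)+\frac14\int\tr\big(B\Sigma B(\gamma-G)\big).
\]
The last term is $O(\tau)$ by \eqref{eq:G} and Lemma~\ref{l:Sigma}. By the same lemma, the third term is $\frac12\int\tr(BG)+O(\tau)$. For the second, write $Pf=f-v$ as above. We have $\int\tr(B\gamma)=\int\tr(BG)+O(\tau)$ by \eqref{eq:G}, and
\[
\int B_{ab}\,\nabla f_a\cdot\nabla v_b=\int B_{ab}h_av_b-\int v_b\,\nabla B_{ab}\cdot\nabla f_a=O(\tau)
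\]
by Lemma~\ref{l:form}. The sum is therefore $I-\frac12\int\tr(BG)+O(\tau)$.
\end{proof}

\begin{theorem}\label{t:D}
We have $\int_0^1D(t)\,dt/t\le C$, and $n$ is an integer.
\end{theorem}

\begin{proof}
We use the original units. Let $I(t)=\iint|\nabla p_t|^2/p_t$ and $S(t)=-\iint p_t\log p_t$. Proposition~\ref{p:fisher} reads
\[
|X|D(t)\le tI(t)-\tfrac n2|X|+Ct^{n/2}\tau(t).
\]
Differentiating $\iint(p_t+\sigma)\log(p_t+\sigma)$ in $t$, integrating, and letting $\sigma\downarrow0$, we get $\int_{t_0}^1I(t)\,dt=S(1)-S(t_0)$. By \eqref{eq:gauss},
\[
-S(t_0)\le|X|\big(C+\tfrac n2\log(1/t_0)\big).
\]
By Jensen's inequality and \eqref{eq:moments},
\[
-\int p_1\log p_1\,dm(x)\le\int p_1\,|F(y)-F(x)|\,dm(x)+\log\int e^{-|F(y)-F(x)|}dm(x)\le C,
\]
so that $S(1)\le C|X|$. Hence $\int_{t_0}^1(tI(t)-\frac n2|X|)\,dt/t\le C|X|$ for all $t_0$. The first assertion now follows from Proposition~\ref{p:tau}. The second follows because $D(t)\ge(\lceil n\rceil-n)/2$ for all $t$, by \eqref{eq:B}.
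\end{proof}

\section{Trace estimates}\label{s:trace}

In this section we prove Theorem~\ref{t:key}. Fix $w\in\Alg$ with $|w|\le1$, and $\psi$ with $\|\psi\|_{C^3}\le1$. \emph{Within this section we add $\E(w)$ to $\eps^2$}, and we assume that $\eps<\infty$.

We write $S\approx S'$ if $\|S-S'\|_{\HS}\le C\eps$, where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. A function $u\in\Alg$ is \emph{slow} if $|u|\le C$ and $\E(u)\le C\eps^2$. The functions $B_{ab}$, $G_{ab}$ and $w$ are slow, and so are products of slow functions. By \eqref{eq:G},
\begin{equation}\label{eq:slow}
\int u\,\gamma_{ab}=\int u\,G_{ab}+O(\eps^2)\qquad\text{if $u$ is slow.}
\end{equation}
We also set $\eta(y)^2=\int|e|^2/p\,dm(x)+|\nabla G|^2+|\nabla w|^2$, so that $\|\eta\|\le\eps$.

\begin{lemma}\label{l:weight}
Let $V$ be a function with values in a separable Hilbert space $\mathcal H$, belonging to $\Dom\otimes\mathcal H$. Assume that $|V|\le C$, $\|V\|\le C\eps$ and $|\nabla V|\le C(|\nabla f|+\eta)$. Then $\int|V|^2|\nabla f|^2\le C\eps^2$.
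\end{lemma}

\begin{proof}
Call the integral $\alpha$. Testing the trace of \eqref{eq:G} with $|V|^2\in\Alg$, we obtain
\[
\alpha\le C\eps^2+C\eps\,\big\||V||\nabla V|\big\|\le C\eps^2+C\eps(\sqrt\alpha+\eps).\qedhere
\]
\end{proof}

\subsection{Approximate commutation relations}

A kernel is \emph{Gaussian} if it is bounded in absolute value by $C\exp(-c|F(y)-F(x)|^2)$. For such a kernel $U$, the operator norm and the $L^2$ norms of the rows and columns are at most $C$. In particular, $\|uU\|_{\HS}\le C\|u\|$. Lemma~\ref{l:form} with $u=e^{-|F-z|/2}$ and Schur's test also give
\begin{equation}\label{eq:schur}
\big\|(|\nabla f|+|\nabla G|)\,U\big\|_{L^2\to L^2}\le C .
\end{equation}

The operators $K_a=[f_a,P]$ and $L_{ab}=[f_a,K_b]$ have the Gaussian kernels $p\,\delta_a$ and $p\,\delta_a\delta_b$. The first is antisymmetric and the second is symmetric. By the definition of $e$, for $U=P$ or $U=K_b$ we have
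\begin{equation}\label{eq:grad}
\nabla U=U^{(k)}\nabla f_k+e_U,\qquad P^{(k)}=-\tfrac12B_{kl}K_l,\qquad K_b^{(k)}=\mathbf 1_{b=k}P-\tfrac12B_{kl}L_{lb},
\end{equation}
where $e_P=e$ and $e_{K_b}=\delta_be$. There is a similar formula for $L_{ab}$. Consequently, if $U$ is any of $P$, $K_b$, $P^{(k)}$, $K_b^{(k)}$, the map $y\mapsto U(y,\cdot)$ belongs to $\Dom\otimes L^2$, and
\begin{equation}\label{eq:gradbound}
|\nabla U|\le(|\nabla f|+|\nabla G|)\,\widetilde U+\tilde e,\qquad\tilde e=C(1+|\delta|^2)|e|,
\end{equation}
with $\widetilde U$ Gaussian. Since $p(1+|\delta|^4)\le C$, we have $\|\tilde e(y,\cdot)\|\le C\eta(y)$. In particular $\|\tilde e\|_{\HS}\le C\eps$, and $\|\nabla U(y,\cdot)\|\le C(|\nabla f|+\eta)(y)$.

Finally, let $X_a$ be the operator with kernel
\[
X_a(x',x)=\int p(x',y)\,\nabla f_a(y)\cdot\nabla p(y,x)\,dm(y).
\]

\begin{lemma}\label{l:comm}
If $u$ is slow, then $[u,P]\approx0$ and $[u,K_a]\approx0$. Moreover,
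\[
[P,K_a]\approx0,\qquad[K_a,K_b]\approx0,\qquad L_{ab}P\approx K_aK_b+2G_{ab}P^2,\qquad X_a\approx-\tfrac12PK_a .
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\iint p\,(u(y)-u(x))^2\le2\E(u)$.

Let $U=P$ or $U=K_b$. For fixed $x$ and $x'$ we have
\[
\int\nabla f_a\cdot\nabla\big(p(\cdot,x')U(\cdot,x)\big)\,dm=\int h_a\,p(\cdot,x')U(\cdot,x)\,dm .
\]
The right-hand side is the kernel of $Ph_aU\approx0$. On the left we insert \eqref{eq:grad}. The terms containing $e$ are $\approx0$ by \eqref{eq:schur}. Thus
\begin{equation}\label{eq:stein}
(P^{(k)})^*\gamma_{ak}U+P\gamma_{ak}U^{(k)}\approx0,\qquad\text{and similarly}\qquad X_a\approx P\gamma_{ak}P^{(k)}.
\end{equation}

We claim that $\gamma$ can be replaced by $G$ in \eqref{eq:stein}. Let $U_1$ and $U_2$ be kernels as in \eqref{eq:gradbound}, and test \eqref{eq:G} with $U_1(\cdot,x')U_2(\cdot,x)$. The term containing $h$ is $\approx0$. The kernel $\int|\nabla U_1(\cdot,x')||\nabla G||U_2(\cdot,x)|\,dm$ has Hilbert--Schmidt norm at most
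\[
\big\|(|\nabla f|+|\nabla G|)\widetilde U_1\big\|_{L^2\to L^2}\big\||\nabla G||U_2|\big\|_{\HS}+\|\tilde e\|_{\HS}\big\||\nabla G||U_2|\big\|_{L^2\to L^2}\le C\eps .
\]
The same holds with $U_1$ and $U_2$ exchanged. So $U_1^*(\gamma_{ak}-G_{ak})U_2\approx0$, as claimed.

By \eqref{eq:B} we have $|(1-GB)\delta|^2\le C\langle\delta,(B-BGB)\delta\rangle$. The third term of \eqref{eq:eps} then shows that
\[
G_{ak}P^{(k)}\approx-\tfrac12K_a,\qquad G_{ak}K_b^{(k)}\approx G_{ab}P-\tfrac12L_{ab}.
\]
This gives the formula for $X_a$. With $U=P$, relation \eqref{eq:stein} becomes $K_aP\approx PK_a$. With $U=K_b$ it becomes $PL_{ab}\approx K_aK_b+2PG_{ab}P$. Exchanging $a$ and $b$ gives $[K_a,K_b]\approx0$, and transposing gives the formula for $L_{ab}P$.
\end{proof}

Let $(\phi_i)$ be an orthonormal basis with $H\phi_i=\lambda_i\phi_i$. Put $q_i=e^{-\lambda_i}$ and $S_{ij}=\langle\phi_i,S\phi_j\rangle$. For a Lipschitz function $\chi$ we have $[\chi(P),S]_{ij}=(\chi(q_i)-\chi(q_j))S_{ij}$, and hence
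\begin{equation}\label{eq:lip}
\|[\chi(P),S]\|_{\HS}\le\operatorname{Lip}(\chi)\,\|[P,S]\|_{\HS}.
\end{equation}
By Cauchy--Schwarz and Lemma~\ref{l:comm}, we also have
\begin{equation}\label{eq:second}
\sum_{i,j}(q_i-q_j)^2\,|(K_a)_{ij}|\,|S_{ji}|\le C\eps^2\qquad\text{whenever }[P,S]\approx0 .
\end{equation}

\subsection{Cancellation by parity}

The \emph{letters} are the operators $P$, $K_a$, $\psi(P)$, $\psi'(P)$ and the functions $B_{ab}$, $G_{ab}$, $w$. They have operator norm at most $C$. By Lemma~\ref{l:comm} and \eqref{eq:lip}, the commutator of any two letters is $\approx0$.

A \emph{word} is a product of at most twenty letters. It is \emph{even} or \emph{odd} according to the number of its letters of type $K$. Any reordering of a word $W$ is $\approx W$. The $K_a$ are antisymmetric and the other letters are symmetric, so $W^*\approx W$ for even words and $W^*\approx-W$ for odd words. A word is \emph{framed} if it contains the letter $P$ at least three times and if, disregarding functions, its first and last letters are of type $P$ or $K$.

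\begin{lemma}\label{l:parity}
The following hold.
\begin{itemize}
\item[(i)] Reordering an even word that contains $P$ changes its trace by $O(\eps^2)$.
\item[(ii)] If an odd word $W$ contains $P$ at least twice, and begins with a letter of type $P$ or $K$ (disregarding functions), then $\|\diag W\|\le C\eps$.
\item[(iii)] If $W$ is even and framed, then $\diag W$ is slow.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Exchanging two adjacent letters $U,V$ changes the trace by $\Tr([U,V]W')$, where $W'$ is a word with the same parity as $UV$. Let $s=1$ if this parity is even, and $s=-1$ otherwise. Then $[U,V]^*=-s[U,V]$, so
\[
2\Tr([U,V]W')=\Tr\big([U,V]\,(W'-sW'^*)\big).
\]
Both factors on the right are $\approx0$.

(ii) If $U$ is Gaussian, then
\begin{equation}\label{eq:diag}
\|\diag(US)\|+\|\diag(SU)\|\le C\|S\|_{\HS}.
\end{equation}
Functions at the beginning of $W$ factor out of the diagonal. Keep the first remaining letter fixed, and reorder the others so that the word ends with $P$. Then keep this last letter fixed, and reorder the others so that the word begins with $P$. By \eqref{eq:diag}, the diagonal changes by $O(\eps)$ in $L^2$. We arrive at $PW_0P$ with $W_0$ odd, and $2\diag(PW_0P)=\diag(P(W_0+W_0^*)P)$ has norm $O(\eps)$.

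(iii) We may remove the functions at both ends. Then $W=UW_0V$, with $U$ and $V$ of type $P$ or $K$, and
\[
\diag W(y)=\langle U(y,\cdot),W_0V(\cdot,y)\rangle .
\]
This function belongs to $\Alg$ and is bounded by $C$. Its gradient is a sum of two terms. By transposition it is enough to treat the one in which $U$ is differentiated. By \eqref{eq:grad}, this term equals
\[
o_k\nabla f_k+O(\eta),\qquad o_k=\diag(U^{(k)}W_0V).
\]
We have $|o_k|\le C$, and $|\nabla o_k|\le C(|\nabla f|+\eta)$ by \eqref{eq:gradbound}. In view of Lemma~\ref{l:weight}, it remains to show that $\|o_k\|\le C\eps$.

If $U=P$, this follows from (ii). If $U=K_b$, then $W_0V$ is odd, and (ii) applies to $PW_0V$. To treat $L_{lb}W_0V$, reorder $W_0V$ as $PW_1$, where $W_1$ ends with $P$. Then replace $L_{lb}P$ by $K_lK_b+2G_{lb}P^2$. By \eqref{eq:diag} and Lemma~\ref{l:comm}, both operations change the diagonal by $O(\eps)$ in $L^2$. The resulting words satisfy the hypotheses of (ii).
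\end{proof}

Next we consider the derivative of a kernel on the diagonal. Let $S=US_0V$, where $y\mapsto U(y,\cdot)$ belongs to $\Dom\otimes L^2$, the operator $S_0$ is bounded, and the columns of $V$ are bounded in $L^2$. Define
\[
\ell_a(S)=\int\nabla f_a(y)\cdot\big\langle\nabla U(y,\cdot),S_0V(\cdot,y)\big\rangle\,dm(y).
\]
This is the limit, as $r\to\infty$, of the traces of the operators $u\mapsto\mathbf 1_{\{|\nabla f|\le r\}}\nabla f_a\cdot\nabla Su$. It therefore depends only on $S$, and does so linearly. Note that $\ell_a(PS_0P)=\Tr(S_0X_a)$.

\begin{lemma}\label{l:ell}
Let $W$ be an odd word that contains $P$ at least three times, and ends with a letter of type $P$ or $K$ (disregarding functions). Then
\[
\ell_a(PW)=-\tfrac12\Tr(K_aW)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Reordering.} By \eqref{eq:grad},
\[
\ell_a(PW)=\int\gamma_{ak}\diag(P^{(k)}W)\,dm+\int\nabla f_a(y)\cdot\langle e(y,\cdot),W(\cdot,y)\rangle\,dm(y).
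\]
Let $W'=W_0P^2$ be a reordering of $W$. By Lemma~\ref{l:parity}(iii) and \eqref{eq:slow}, the first integral equals $\Tr(G_{ak}P^{(k)}W)+O(\eps^2)$. By Lemma~\ref{l:parity}(i), it changes by $O(\eps^2)$ when $W$ is replaced by $W'$. So does the second integral, by Cauchy--Schwarz and Lemma~\ref{l:weight} applied to $y\mapsto(W-W')(\cdot,y)$. The same is true of $\Tr(K_aW)$. We may thus assume that $W=W_0P^2$, and then $\ell_a(PW)=\Tr(W_0PX_a)$.

\textbf{Step 2. Computation in the eigenbasis.} Integration by parts gives
\[
2\int\phi_i\,\nabla f_a\cdot\nabla\phi_j\,dm=(h_a)_{ij}+(\lambda_j-\lambda_i)(f_a)_{ij}.
\]
Since $(K_a)_{ij}=(q_j-q_i)(f_a)_{ij}$, we obtain
\[
(X_a)_{ij}=\tfrac12(Ph_aP)_{ij}-\tfrac12\mu_{ij}(K_a)_{ij},\qquad\mu_{ij}=q_iq_j\,\frac{\log q_i-\log q_j}{q_i-q_j},
\]
where $\mu_{ij}=q_i$ if $q_i=q_j$. The logarithmic mean lies between the geometric and arithmetic means. Hence $\mu_{ij}$ lies between the harmonic and geometric means of $q_i$ and $q_j$, and
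\[
0\le q_i\Big(\frac{q_i+q_j}2-\mu_{ij}\Big)\le(q_i-q_j)^2 .
\]
Now $(W_0P)_{ji}=(W_0)_{ji}\,q_i$ and $[P,W_0]\approx0$. By \eqref{eq:second},
\[
\Tr(W_0PX_a)=\tfrac12\int h_a\diag(PW_0P^2)\,dm-\tfrac14\Tr\big(W_0P(PK_a+K_aP)\big)+O(\eps^2).
\]
We conclude by parts (ii) and (i) of Lemma~\ref{l:parity}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:key}}

Let $Q=P^3\psi(P)P^3$ and $Q'=6P^5\psi(P)+P^6\psi'(P)$, so that
\[
\varphi(P)=P^2Q,\qquad P\varphi'(P)=2P^2Q+P^3Q'.
\]
For a function $Y$ of $P$, put $\kappa(Y)=-\Tr(wB_{ab}K_aK_bY)$. We compute this quantity in two ways.

\paragraph{Step 1. The sum rule.} We claim that
\begin{equation}\label{eq:sumrule}
n\Tr(wP^2Q)=\kappa(Q)+\tfrac12\kappa(PQ')+O(\eps^2).
\end{equation}
Let $S_{ab}=PQ\,wB_{ab}P$. The kernel of $[f_b,S_{ab}]$ is $\delta_bS_{ab}$, so the Leibniz rule gives
\begin{equation}\label{eq:exact}
\int\gamma_{ab}\diag S_{ab}\,dm=\ell_a\big([f_b,S_{ab}]\big).
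\end{equation}
By Lemma~\ref{l:parity} and \eqref{eq:slow}, the left-hand side equals $\Tr(w\tr(BG)P^2Q)+O(\eps^2)$. As $|\diag(P^2Q)|\le C$, the last term of \eqref{eq:eps} allows us to replace $\tr(BG)$ by $n$. On the right-hand side of \eqref{eq:exact} we have
\[
[f_b,S_{ab}]=PQ\,wB_{ab}K_b+K_bQ\,wB_{ab}P+P[f_b,Q]\,wB_{ab}P .
\]

The first term contributes $\frac12\kappa(Q)+O(\eps^2)$, by Lemmas~\ref{l:ell} and~\ref{l:parity}(i). Call the second term $S$. Then
\[
\ell_a(S)+\ell_a(S^*)=\E(f_a,\diag S)=\int h_a\diag S\,dm=O(\eps^2)
\]
by Lemma~\ref{l:parity}(ii). Since $-S^*=P\,wB_{ab}QK_b$, this term also contributes $\frac12\kappa(Q)+O(\eps^2)$.

For the third term, the trapezoid rule in the eigenbasis gives
\[
[f_b,\psi(P)]=\tfrac12\big(\psi'(P)K_b+K_b\psi'(P)\big)+\Omega_b,\qquad|(\Omega_b)_{ij}|\le(q_i-q_j)^2|(K_b)_{ij}| .
\]
Thus $[f_b,Q]$ is the sum of $P^3\Omega_bP^3$ and of words which, after reordering, add up to $K_bQ'$. By Lemmas~\ref{l:ell} and~\ref{l:parity}(i), these words contribute $\frac12\kappa(PQ')+O(\eps^2)$. The remaining contribution is $\Tr(\Omega_bP^3wB_{ab}X_aP^3)$. It is $O(\eps^2)$ by \eqref{eq:second}, because $X_a\approx-\frac12PK_a$. This proves \eqref{eq:sumrule}.

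\paragraph{Step 2. The energy.} Let $Y=P^3\psi(P)P^3$ or $Y=P^4\psi'(P)P^3$. We claim that
\begin{equation}\label{eq:energy}
\Tr(wHP^2Y)=\tfrac14\kappa(Y)+O(\eps^2).
\end{equation}
For kernels $\xi_1,\xi_2$ whose values are vector fields, let
\[
\beta(\xi_1,\xi_2)=\int\big\langle\xi_1(y,\cdot),wY\xi_2(y,\cdot)\big\rangle\,dm(y).
\]
The left-hand side of \eqref{eq:energy} is $\beta(\nabla P,\nabla P)$. Write $\nabla P=\xi+e$, with $\xi=P^{(k)}\nabla f_k$. Then
\[
\beta(\nabla P,\nabla P)=\beta(\nabla P,\xi)+\beta(\xi,\nabla P)-\beta(\xi,\xi)+\beta(e,e),
\]
and $\beta(e,e)=O(\eps^2)$. The first two terms equal $\frac12\ell_k(PwYK_lB_{kl})$ and $\frac12\ell_k(PYwK_lB_{kl})$. By Lemmas~\ref{l:ell} and~\ref{l:parity}(i), each is $\frac14\kappa(Y)+O(\eps^2)$. By Lemma~\ref{l:parity}(iii) and \eqref{eq:slow},
\[
\beta(\xi,\xi)=\int\gamma_{kl}\diag\big(P^{(k)}wY(P^{(l)})^*\big)\,dm=-\tfrac14\Tr\big((BGB)_{ab}K_awYK_b\big)+O(\eps^2).
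\]
Replacing $BGB$ by $B$ changes the last trace by at most
\[
C\sum_k\big\|\big((B-BGB)^{1/2}\big)_{ka}K_a\big\|_{\HS}^2\le C\iint p\,\langle\delta,(B-BGB)\delta\rangle\le C\eps^2 .
\]
Hence $\beta(\xi,\xi)=\frac14\kappa(Y)+O(\eps^2)$, and \eqref{eq:energy} follows.

\paragraph{Step 3. Conclusion.} Both $Q$ and $PQ'$ are linear combinations of the two operators $Y$ of Step 2. Combining \eqref{eq:sumrule} and \eqref{eq:energy}, we find
\[
\Tr\Big(w\big(\tfrac n2\varphi(P)-HP\varphi'(P)\big)\Big)=O(\eps^2).
\]
Multiply by $t^{n/2}$ and return to the original units. The left-hand side becomes the derivative in Theorem~\ref{t:key}, and $t^{n/2}\eps^2$ becomes $|X|D(t)+t\E(w)$. The bound on $\int_0^1 D(t)\,dt/t$ is Theorem~\ref{t:D}. \qed

\section{Weyl's law with remainder}\label{s:weyl}

From now on we use the original units.

\begin{proof}[Proof of Theorem~\ref{t:remainder}]
Theorem~\ref{t:key} with $w=1$ and $\varphi(q)=q^{12}$ gives
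\begin{equation}\label{eq:BV12}
\int_0^{12}|\Theta'(t)|\,dt\le C|X|,
\end{equation}
which contains \eqref{eq:BV}.

Let $a\in[1,4]$ and $0<\sigma\le\frac12$. Let $u_\sigma$ be a smooth majorant or minorant of $\mathbf 1_{[0,a]}$ on $[0,\infty)$, with values in $[0,1]$. We choose it equal to $\mathbf 1_{[0,a]}$ outside $[a-\sigma,a+\sigma]$, and with $\|u_\sigma\|_{C^2}\le C\sigma^{-2}$. Put $u(s)=u_\sigma(s)-be^{-12s}$, where $b$ is determined by $\int_0^\infty s^{n/2-1}u(s)\,ds=0$. Thus
\[
b=\frac{(12a)^{n/2}}{\Gamma(n/2+1)}+O(\sigma).
\]
The function
\[
\chi(s)=\int_0^1r^{n/2-1}u(rs)\,dr=-s^{-n/2}\int_s^\infty r^{n/2-1}u(r)\,dr
\]
solves $\frac n2\chi+s\chi'=u$. Its derivatives of order at most $3$ are $O(1)$ on $[0,\frac12]$, by the first formula. They are $O(\sigma^{-2})$ on $[\frac12,5]$, by the equation, and $O(e^{-12s})$ on $[5,\infty)$, by the second formula. Therefore $\psi(q)=q^{-8}\chi(-\log q)$ satisfies $\|\psi\|_{C^3}\le C\sigma^{-2}$, and Theorem~\ref{t:key} yields
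\[
\big|t^{n/2}\Tr u(tH)\big|\le C\sigma^{-2}|X|D(t).
\]
By \eqref{eq:gauss}, we have $\Theta\le C|X|$ on $(0,12]$ and $\V\le C|X|$ on $[1,\infty)$. Using both the majorant and the minorant, and $\omega_n=\pi^{n/2}/\Gamma(n/2+1)$, we obtain
\[
|\V(a/t)-\Theta(12t)|\le C|X|\big(\sigma+\sigma^{-2}D(t)\big).
\]
We optimize in $\sigma$ when $D(t)\le\frac18$, and use the trivial bound otherwise. This gives
\begin{equation}\label{eq:pointwise}
\sup_{1\le\lambda t\le4}|\V(\lambda)-\Theta(12t)|^3\le C|X|^3D(t),\qquad0<t\le1 .
\end{equation}
By Theorem~\ref{t:D} we can choose $t_j\in[2^{-j},2^{1-j}]$, for $j\ge1$, with $\sum_jD(t_j)\le C$. If $2^j\le\lambda\le2^{j+1}$, then $1\le\lambda t_j\le4$. Moreover, $|\Theta(12t_j)-\Theta(1/\lambda)|$ is at most the variation of $\Theta$ on $[2^{-j-1},24\cdot2^{-j}]$. These intervals have bounded overlap, so \eqref{eq:cubes} follows from \eqref{eq:BV12} and \eqref{eq:pointwise}.
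\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
The integrality of $n$ is part of Theorem~\ref{t:D}. Let $u_t(y)=(32\pi t)^{n/2}p_{8t}(y,y)$. By \eqref{eq:gauss} we have $u_t\le C$. For small $t$, at least half of the mass of $p_{4t}(y,\cdot)$ lies in $\{|F-F(y)|\le C\sqrt t\}$, a set of measure at most $Ct^{n/2}$. Cauchy--Schwarz then gives $u_t\ge C^{-1}$.

Theorem~\ref{t:key} with $\psi=1$, and Lemma~\ref{l:parity}(iii) with $W=P^8$ and $w=1$, give
\begin{equation}\label{eq:local}
|\langle v,t\partial_tu_t\rangle|\le C\big(|X|D(t)+t\E(v)\big),\qquad t\E(u_t)\le C|X|D(t),
\end{equation}
for all $v\in\Alg$ with $|v|\le C$. We use \eqref{eq:local} three times.

With $v$ fixed, it shows that $u_t$ has a weak limit $\theta$ in $L^2$ as $t\to0$. With $v=u_t$, it shows that $\|u_t\|^2$ has bounded variation, and hence a limit. With $v=u_s$, after integration over $t\in(0,s)$, it shows that
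\[
\big|\|u_s\|^2-\langle u_s,\theta\rangle\big|\le C|X|\Big(D(s)+\int_0^sD(t)\frac{dt}t\Big).
\]
The right-hand side tends to $0$ along some sequence $s\to0$. Therefore $\|u_t\|\to\|\theta\|$, and the convergence is strong. In particular $\Theta(t)\to\int\theta\,dm$, and $\V(\lambda)$ has the same limit by \eqref{eq:cubes}.
\end{proof}

\section{Metrics with prescribed remainder}\label{s:prescribed}

We use the homogenization formula for laminates, see \cite[Ch.~1]{Allaire}. On a fixed box with coordinates $(x,z_1,\dots,z_{n-1})$, consider a sequence of Rayleigh quotients
\[
\int\Big(A_0(x)(\partial_xu)^2+\sum_iA_i(x)(\partial_{z_i}u)^2\Big)\Big/\int\rho(x)u^2,
\]
whose coefficients lie between two fixed positive constants. Suppose that $1/A_0$, $A_i$ and $\rho$ converge weakly to $1/\bar A_0$, $\bar A_i$ and $\bar\rho$. Then each Dirichlet or Neumann eigenvalue converges to the corresponding eigenvalue for the coefficients $\bar A_0$, $\bar A_i$, $\bar\rho$.

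Let $\alpha_1,\dots,\alpha_{n-1}$ be powers of the function $\alpha$ of Section~\ref{s:model}, and let $\rho=\prod_i\alpha_i$. For the metric $dx^2+\sum_i\alpha_i^2dz_i^2$ we have $A_0=\rho$ and $A_i=\rho/\alpha_i^2$. Denote the mean over a period by $\langle\cdot\rangle$. The true volume has mean density $\langle\rho\rangle$. The volume in the Weyl law of the homogenized operator has density
\[
\rho_*=\langle\rho\rangle^{n/2}\,\langle1/\rho\rangle^{1/2}\prod_i\langle\rho/\alpha_i^2\rangle^{-1/2}.
\]
If $\alpha_1=\alpha$, $\alpha_2=1/\alpha$ and the other $\alpha_i$ equal $1$, then $\rho_*=4/5<1=\langle\rho\rangle$. If all the $\alpha_i$ equal $\alpha$, Jensen's inequality gives $\langle\rho/\alpha^2\rangle\le\langle\rho\rangle^{(n-3)/(n-1)}$, and so $\rho_*^2\ge\langle\rho\rangle^3\langle1/\rho\rangle>\langle\rho\rangle^2$.

\begin{proof}[Proof of Theorem~\ref{t:prescribed}]
Choose the $\alpha_i$ so that $\rho_*-\langle\rho\rangle$ has the required sign, and put
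\[
r_j=\vv(4^j)/|\rho_*-\langle\rho\rangle| .
\]
Then $r_j\downarrow0$ and $r_{j+1}/r_j\to1$. Embed $(-1,1)\times\T^{n-1}$ in a chart of $M$, where $\T=\R/\mathbb Z$. Take a smooth metric on $M$ that is the flat product for $|x|\le\frac12$. Fix $j_0$ with $r_{j_0}<\frac12$. For each $j\ge j_0$, replace the metric on $\{r_{j+1}<x\le r_j\}$ by
\[
dx^2+\sum_i\alpha_i(2^jx)^2dz_i^2 .
\]
This defines a rough metric $g$. Let $4^J\le\lambda<4^{J+1}$, and fix an integer $k$. We apply Dirichlet--Neumann bracketing, and compute the contributions of three regions to $\V(\lambda)$ as $J\to\infty$.

\textbf{The outer region.} The complement of $\{0<x<r_{j_0}\}$ is a fixed smooth manifold with boundary. By \cite{Seeley}, it contributes its volume up to an error $O(2^{-J})=o(r_J)$.

\textbf{The intermediate region.} The set $\{r_{J+k}<x<r_{j_0}\}$ is a union of flat cylinders. By separation of variables, each contributes its volume up to an error $O(2^{-J})$, uniformly in its length. The total error is at most
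\[
C\,2^{-J}\sum_{j_0\le j<J+k}\big(1+2^j(r_j-r_{j+1})\big)=o(r_J),
\]
because $r_j-r_{j+1}=o(r_j)$ and $2^jr_j$ grows geometrically.

\textbf{The inner region.} Fix $\sigma>0$. Cut $\{0<x<r_{J+k}\}$ into coordinate boxes with sides between $L/\sqrt\lambda$ and $2L/\sqrt\lambda$, and dilate them by $\sqrt\lambda$. Over any interval in $(0,r_{J+k})$, the integral of each of $1/A_0$, $A_i$, $\rho$ differs from that of its mean by $O(2^{-J-k})$. So the dilated coefficients converge weakly to their means as $k\to\infty$, uniformly in $J$ and in the box.

Choose first $L$ and then $k$ large. By Weyl's law for constant coefficients and the homogenization formula, each box contributes $\rho_*+O(\sigma)$ times its coordinate volume, for both boundary conditions. The region thus contributes $(\rho_*+O(\sigma))\,r_{J+k}$. Its true volume is $\langle\rho\rangle r_{J+k}+O(2^{-J})$.

Adding the three contributions, we get
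\[
\V(\lambda)-\vol(M,g)=\big(\rho_*-\langle\rho\rangle+O(\sigma)+o(1)\big)\,r_J .
\]
Since $\sigma$ is arbitrary and $\vv(4^J)\sim\vv(\lambda)$, the theorem follows.
\end{proof}

\section{Examples}\label{s:examples}

By Remark~\ref{r:stable}, in each example below the metric and the measure may be replaced by arbitrary measurable ones that are comparable to them.

\begin{example}[Rough metrics]
A closed smooth Riemannian manifold satisfies Assumption A, with $F$ a small multiple of a smooth embedding. Hence so does every rough metric, with constants depending only on $g_0$ and $\Lambda$. Corollary~\ref{c:rough} then follows from Theorem~\ref{t:remainder}. The same applies to the Neumann problem on a bounded Lipschitz domain, with $F$ a multiple of the identity.
\end{example}

\begin{example}[Projective varieties]
Let $X\subset\mathbb{CP}^k$ be a projective variety of pure real dimension $n>0$, with arbitrary singularities. Give it the Fubini--Study metric, and let $\Dom$ be the closure of the restrictions of smooth functions, see \cite{LT}. Let $F$ be a multiple of an isometric embedding of $\mathbb{CP}^k$ in a Euclidean space. Item (b) follows from the monotonicity formula, and (c) from the Michael--Simon inequality \cite{MS}. The constants depend only on $k$ and on the degree of $X$.
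\end{example}

\begin{example}[Spaces with no manifold point]
Let $X\subset\R^d$ be compact and Ahlfors $n$-regular, and suppose that it supports a $2$-Poincar\'e inequality. The Dirichlet form constructed in \cite{Cheeger} satisfies (c), by \cite{Sturm}. Items (a) and (b) hold with $F$ a multiple of the inclusion. This covers the non-self-similar Sierpi\'nski carpets of positive area studied in \cite{MTW}, which have empty interior.
\end{example}

\end{document}
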